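# The Hausdorff dimension of images and graphs of arbitrary continuous Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a continuous Gaussian process on a compact metric space, with $d$ independent identically distributed centred components and a continuous drift. For every Borel set $E$ we show that $\dim X(E)$ is almost surely the minimum of $d$ and the dimension obtained by giving each covering set $A$ the size $\mathbb E\operatorname{diam}X(A)$. We also compute the dimension of the graph and decide, outside the critical case, which sets are hit. The formulas require nothing beyond continuity of the paths. It follows that the sufficient condition $(\mathbf C_{0+})$ of Hakiki and Viens is also necessary for their formulas, and that for logarithmic Brownian motion every value between their bounds occurs.

## 1. Introduction

Let $T$ be a compact metric space and $(G_t)_{t\in T}$ a centred real Gaussian process with continuous paths. Put
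$$\delta(t,t')=\|G_t-G_{t'}\|_{L^2},\qquad \sigma(t)=\|G_t\|_{L^2},\qquad w(A)=\mathbb E\sup_{t\in A}G_t,$$
with $w(\emptyset)=0$. Let $\mathbf G:T\to\mathbb R^d$ consist of $d$ independent copies of $G$, and let $X=f+\mathbf G$, where $f$ is continuous and deterministic.

We use the maximum norm $|\cdot|$ on $\mathbb R^d$, and write $\Delta(A)$ for the diameter of $A$ in a pseudometric $\Delta$. For a monotone set function $\varphi\ge0$, define
$$\dim_\varphi E=\inf\Big\{s>0:\ \inf_{E\subset\bigcup_iA_i}\ \sum_i\varphi(A_i)^s=0\Big\},$$
where covers are countable. This dimension is countably stable, and $\dim_\delta$ is Hausdorff dimension in the canonical metric. Finally, let
$$\operatorname{Gr}_E=\{(t,\mathbf G(t)):t\in E\},\qquad \rho_\Delta((t,x),(t',x'))=\max\{\Delta(t,t'),|x-x'|\}.$$

### Earlier results

Hakiki and Viens [HV] work under the assumption

**(Γ)** $T=[0,1]$ and $\delta(t,t')\asymp\gamma(|t-t'|)$, where $\gamma=\sigma$ is continuous and increasing, with $\gamma(0)=0$.

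Put
$$J(x)=\int_0^{1/2}\frac{\gamma(xy)\,dy}{y\sqrt{\log(1/y)}},\qquad \lambda=\liminf_{x\downarrow0}\frac{\log J(x)}{\log\gamma(x)}\in[0,1].$$
Their condition $(\mathbf C_{0+})$ says that $J\le C_\varepsilon\gamma^{1-\varepsilon}$ near $0$ for every $\varepsilon>0$. Equivalently, $\lambda=1$. Extending Hawkes [Ha] (see also [EHV]), they prove under $(\mathbf C_{0+})$ that for Borel $E$, almost surely,
$$\dim\mathbf G(E)=\min\{d,\dim_\delta E\},\qquad \dim_{\rho_\delta}\operatorname{Gr}_E=\dim_\delta E. \tag{1}$$

Beyond $(\mathbf C_{0+})$, assuming $\gamma(x)\sqrt{\log(1/x)}\to0$, they show that both dimensions are almost surely constant, but do not identify the constants. For logarithmic Brownian motion (logBm), where $\gamma(x)\asymp\log^{-\beta}(e/x)$ and $\beta>1/2$, one has $\lambda=1-1/(2\beta)$. With $\alpha=\dim_\delta E$, their bounds are
$$\min\{d,\alpha\}\le\dim\mathbf G(E)\le\min\{d,\alpha/\lambda\},\qquad \alpha\le\dim_{\rho_\delta}\operatorname{Gr}_E\le\min\{\alpha/\lambda,\ \alpha+(1-\lambda)d\}. \tag{2}$$
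Their hitting criteria for logBm leave open the range $\lambda d\le\dim_{\rho_\delta}(E\times F)\le d$.

For fractional Brownian motion with drift, the dimensions were found by Peres and Sousi [PS], and positivity of Lebesgue measure was treated in [EH]. The recent paper [HLX] studies critical polarity of points when the variance function is regularly varying with positive index. All these processes are Hölder continuous before the drift is added. I know of no earlier formula valid for all Borel sets beyond $(\mathbf C_{0+})$.

### New results

Let $W_X(A)=\mathbb E\operatorname{diam}X(A)$. Since $\mathbb E\operatorname{osc}_AG=2w(A)$, the triangle and Jensen inequalities give
$$W_X(A)\asymp w(A)+\operatorname{diam}f(A),\qquad \delta(A)\le\sqrt{2\pi}\,w(A). \tag{3}$$

**Theorem 1 (images).** For every analytic set $E\subset T$, and in particular every Borel set,
$$\dim X(E)=\min\{d,\dim_{W_X}E\}\quad\text{a.s.}$$
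If $\dim_{W_X}E>d$, then $X(E)$ has positive Lebesgue measure a.s. In particular, $\dim\mathbf G(E)=\min\{d,\dim_wE\}$ a.s.

For graphs, fix a continuous pseudometric $\Delta\ge\delta$ on $T$, for example $\Delta=\delta$. Define
$$\mathcal C^s(E)=\inf\sum_i r_i^s\Big(1+\frac{w(A_i)}{r_i}\Big)^d,\qquad D(E)=\inf\{s>0:\mathcal C^s(E)=0\}.$$
The first infimum is over countable covers $(A_i)$ of $E$ and positive numbers $r_i\ge\Delta(A_i)$. We call the sum the *$s$-cost* of the cover. Optimising over $r_i$ shows that, up to constants, the cost of a set $A$ is
$$\max\{\Delta(A),w(A)\}^{\min(s,d)}\ \Delta(A)^{(s-d)_+}. \tag{4}$$

**Theorem 2 (graphs).** For every analytic $E\subset T$, $\dim_{\rho_\Delta}\operatorname{Gr}_E=D(E)$ a.s.

Part of the next theorem uses two-point local nondeterminism:

**(LND)** $\operatorname{Var}(G_t\mid G_{t'})\ge c\,\delta(t,t')^2$ for all sufficiently close $t,t'$.

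**Theorem 3 (hitting).** Suppose that $\sigma>0$ on $T$, and let $E\subset T$ be analytic.

(a) $\mathbb P(0\in X(E))$ is positive if $\dim_{W_{X/\sigma}}E>d$, and zero if $\dim_{W_{X/\sigma}}E<d$.

(b) Under (LND), $W_{X/\sigma}$ may be replaced by $W_X$ in (a).

(c) For $A\subset T\times\mathbb R^d$ with projections $A_1,A_2$, put $V(A)=w(A_1)+\operatorname{diam}A_2$. Under (LND), for Borel $F\subset\mathbb R^d$, the probability $\mathbb P(\mathbf G(E)\cap F\ne\emptyset)$ is positive if $\dim_V(E\times F)>d$, and zero if $\dim_V(E\times F)<d$.

The critical case cannot be decided by dimension alone [HV, §4.2].

In the setting (Γ), we read (LND) as holding on each interval $[a,1]$ with $a>0$. It follows from Hypothesis 2.2 of [HV], by their Lemma 2.4.

**Theorem 4 (sharpness).** Assume (Γ) and fix $d\ge1$.

(a) Each of the two formulas (1) holds for all compact $E$ if and only if $(\mathbf C_{0+})$ holds.

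(b) Suppose that $\gamma$ is slowly varying at $0$, and let $\alpha,\kappa\in(0,\infty)$. A compact set with $\dim_\delta E=\alpha$ and $\dim_wE=\kappa$ exists if and only if $\lambda\kappa\le\alpha\le\kappa$.

(c) For logBm and each $\alpha\in(0,\infty)$, every value in either interval in (2) is attained by a compact set with $\dim_\delta E=\alpha$. Under (LND), both hitting and non-hitting occur at every value of $\dim_{\rho_\delta}(E\times F)$ in $(\lambda d,d)$.

In Section 6 we also deduce Conjecture 4.1 of [HV] under (LND).

### Method and tools

The lower bounds are the difficulty. The expected energy of the image of a deterministic measure under $\mathbf G$ depends only on $\delta$, so the usual argument cannot detect $\dim_w$. We instead choose a point $\tau$ correlated with the path. Optimal transport gives one coupling for each scale; the use of couplings to measure Gaussian suprema goes back to Fernique. We combine these couplings with random coefficients, using an idea of Hua, Song and Tudose [HST]. Reverse hypercontractivity then shows that the position of $(\tau,\mathbf G(\tau))$ is still spread out given the path.

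We use the following standard results. Here $g$ is a standard Gaussian vector.

* **Concentration.** If $F$ is $L$-Lipschitz, then $\operatorname{Var}F(g)\le L^2$ and $\mathbb Ee^{F(g)}\le e^{\mathbb EF(g)+L^2/2}$.
* **Brascamp–Lieb** [BL]. A law with a log-concave density relative to the law of $g$ has covariance at most $I$.
* **Reverse hypercontractivity** [Bo]. Let $\xi,\xi'$ be jointly Gaussian standard vectors with cross-covariance $\varrho I$, and let $p=1-|\varrho|>0$. Then $\mathbb E[F(\xi)F(\xi')]\ge(\mathbb EF(\xi)^p)^{2/p}$ for $F\ge0$. In particular,
$$\mathbb E[F(\xi)F(\xi')]\ge(\mathbb EF(\xi))^{2/(1-|\varrho|)}\qquad(0\le F\le1). \tag{5}$$
* **Kantorovich duality** [Vi, Theorem 5.10]. Let $\mu$ be a fully supported probability on a finite set, and let $z(t)$ be vectors. There are numbers $\psi(t)$ and a coupling of $\tau\sim\mu$ with $g$ such that $\tau$ a.s. maximises $\langle g,z(t)\rangle-\psi(t)$.
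* **Frostman's lemma** [Ho]. A compact metric space of dimension greater than $s$ carries a probability measure of finite $s$-energy.
* **Choquet's theorem** [Ke, Theorem 30.13]. Suppose a bounded nonnegative monotone set function on $T$ is continuous along increasing sequences and outer regular on compact sets. Then its value on an analytic set is the supremum of its values on compact subsets.

## 2. Reduction to compact sets

The expected modulus of continuity of $G$ tends to zero, by dominated convergence. Hence $w(A)$ and $\Delta(A)$ are unchanged by taking closures, and are continuous for the Hausdorff metric on nonempty compact subsets of $T$. In particular, any cover can be enlarged to an open cover at arbitrarily small extra cost. Also, $\mathcal C^s$ is countably subadditive.

**Lemma 5.** If $E$ is analytic, then $D(E)=\sup\{D(K):K\subset E\text{ compact}\}$.

*Proof.* For $0<a<1$, put $\operatorname{cap}_a(E)=\inf\{s>0:\mathcal C^s(E)<a\}$. A cover of $s$-cost at most $a$ has all radii at most $a^{1/s}<1$, so its $u$-cost is less than $a$ for each $u>s$. It follows that $D=\sup_a\operatorname{cap}_a$.

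The function $\operatorname{cap}_a$ is monotone and outer regular. By Choquet's theorem, applied to $\arctan\operatorname{cap}_a$, it suffices to prove the following: if $E_k\uparrow E$ and $\mathcal C^s(E_k)<a$ for all $k$, then $\mathcal C^u(E)<a$ for all $u>s$.

Choose covers $(A_{k,i},r_{k,i})_{i\ge1}$ of $E_k$ by nonempty compact sets, of $s$-cost less than $a$, with radii nonincreasing in $i$. Then $r_{k,i}\le(a/i)^{1/s}$. Along a subsequence, $A_{k,i}\to A_i$ and $r_{k,i}\to r_i$ for every $i$.

By Fatou's lemma, the pairs $(A_i,r_i)$ with $r_i>0$ have $s$-cost at most $a$, and hence $u$-cost less than $a$. Enlarge these sets to open sets, keeping the $u$-cost below $a$. Let $U$ be their union.

Fix $j$ and $\eta>0$. Only indices $i\le a\eta^{-s}$ can have $r_{k,i}>\eta$. So for large $k$, every $A_{k,i}$ with $r_{k,i}>\eta$ lies in $U$. The remaining sets cover $E_j\setminus U$, which gives $\mathcal C^u(E_j\setminus U)\le a\eta^{u-s}$. Thus $\mathcal C^u(E\setminus U)=0$, and $\mathcal C^u(E)<a$. ∎

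## 3. The main estimate

Let $\mu$ be a fully supported probability on a finite set $S$. Call $b:S\to\mathbb R^k$ *admissible* if $b(t)=\mathbb E[g\mid\tau=t]$ for some coupling of $\tau\sim\mu$ with a standard Gaussian vector $g$. Mixing couplings, and replacing $g$ by $-g$, shows that the admissible maps form a symmetric convex set.

The next lemma and its proof are essentially [HST, Proposition 3.3].

**Lemma 6.** If $b$ is admissible, there is a coupling of $\tau\sim\mu$ with $g$ such that
$$\mathbb E[g\mid\tau=t]=b(t)/2,\qquad\operatorname{Cov}(g\mid\tau=t)\le I\qquad(t\in S).$$
It can be chosen to depend measurably on $b$.

*Proof.* For a family $\ell=(\ell_t)_{t\in S}$ of affine functions, put
$$\Lambda(\ell)=\mathbb E\log\sum_t\mu(t)e^{\ell_t(g)}-\sum_t\mu(t)\ell_t(b(t)/2).$$
Since $\sum_t\mu(t)b(t)=0$, adding the same affine function to every $\ell_t$ does not change $\Lambda$. We therefore restrict to the subspace $\sum_t\mu(t)\ell_t=0$.

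On this subspace $H(\ell)=\mathbb E\max_t\ell_t(g)$ is continuous, positively homogeneous, and positive for $\ell\ne0$. Admissibility gives
$$\sum_t\mu(t)\ell_t(b(t)/2)=\tfrac12\sum_t\mu(t)\ell_t(b(t))\le\tfrac12H(\ell).$$
Hence $\Lambda\ge H/2+\log\min_t\mu(t)$, so $\Lambda$ attains its minimum.

Let $p_t(g)$ be the probability weights proportional to $\mu(t)e^{\ell_t(g)}$. The Hessian of $\Lambda$ in a direction $\ell'$ is the expected variance of $t\mapsto\ell'_t(g)$ under these weights, so it is positive definite on the subspace. The minimiser is therefore unique, and it is continuous in $b$ by the inverse function theorem.

At the minimiser, $\mathbb Ep_t(g)=\mu(t)$ and $\mathbb E[g\,p_t(g)]=\mu(t)b(t)/2$. Set $\mathbb P(\tau=t\mid g)=p_t(g)$. Each $p_t$ is log-concave, so Brascamp–Lieb gives the covariance bound. ∎

In the rest of Sections 3 and 4, $r_n=2^{-n}$. Given the path, call a set *$(s,n_1,n_2)$-small* if it has a partition $\bigcup_{n=n_1}^{n_2}\mathcal A_n$ such that
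$$|\mathcal A_n|\le r_n^{-s},\qquad \Delta(A)\le r_n\ \text{ and }\ \operatorname{diam}\mathbf G(A)\le r_n\quad(A\in\mathcal A_n).$$
Subsets of small sets are small.

**Proposition 7.** Let $0<s<u$ and $d<n_1\le n_2$. Suppose that a finite set $S\subset T$ carries a probability $\mu$ such that
$$\mu(A)\le r_n^u\big(1+w(A)/r_n\big)^d\quad\text{whenever } n_1\le n\le n_2,\ A\subset S,\ \Delta(A)\le2r_n. \tag{6}$$
Then $\mathbb P(S\text{ is }(s,n_1,n_2)\text{-small})\le C/n_1$, where $C$ depends only on $s,u,d$ and $w(T)$.

*Proof.* We may assume that $\mu$ has full support. Write $G_t=\langle g,v_t\rangle$ on $S$, with $g$ standard Gaussian in $\mathbb R^m$. Balls $B(t,r)$ are closed $\Delta$-balls in $S$, and scale indices range over $[n_1,n_2]$.

**Step 1: one coupling for each scale.** Call $t$ *heavy* at scale $n$ if $\mu(B(t,r_n))>r_n^u$, and *light* otherwise. Let $N_n$ be a maximal set of heavy points at mutual distances greater than $2r_n$. Their $r_n$-balls are disjoint, so $|N_n|\le r_n^{-u}$.

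For heavy $t$, choose $c_n(t)\in N_n$ within distance $2r_n$ of $t$. For light $t$, put $c_n(t)=t$. The vectors $z_n(t)=v_t-v_{c_n(t)}$ have Euclidean norm at most $2r_n$.

Kantorovich duality gives a function $\psi_n$ and a coupling of $\tau\sim\mu$ with $g$ for which
$$\langle g,z_n(\tau)\rangle-\psi_n(\tau)=M_n:=\max_{t\in S}\big(\langle g,z_n(t)\rangle-\psi_n(t)\big).$$
Add a constant to $\psi_n$ so that $\mathbb EM_n=0$. By concentration, $\mathbb EM_n^2\le4r_n^2$. In this coupling, define
$$b_n(t)=\mathbb E[g\mid\tau=t],\qquad R_n(t)=\langle b_n(t),z_n(t)\rangle=\psi_n(t)+\mathbb E[M_n\mid\tau=t].$$
Then $\int|R_n-\psi_n|^2d\mu\le4r_n^2$ and $\int|R_n|\,d\mu\le\mathbb E\operatorname{osc}_TG=2w(T)$.

Let $H_n$ be the set of heavy points where $|R_n-\psi_n|\le nr_n$ and $|R_n|\le n^2$. By Markov's inequality,
$$\mu(\text{heavy points outside }H_n)\le Cn^{-2}. \tag{7}$$
We claim that for every $t'\in S$,
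$$\sum_{t\in H_n\cap B(t',r_n)}\mu(t)\min\Big\{1,\frac{r_n}{|R_n(t)|}\Big\}^d\le Cn^{d+1}r_n^u. \tag{8}$$

For $j\ge0$, let $A_j=\{t\in H_n\cap B(t',r_n):|R_n(t)|\le2^jr_n\}$. For $t\in A_j$, the definition of $M_n$ gives
$$G_t\le G_{c_n(t)}+M_n+(2^j+n)r_n.$$
The set $c_n(A_j)$ has at most $r_n^{-u}$ points and $\delta$-diameter at most $6r_n$. Thus $w(c_n(A_j))\le C\sqrt n\,r_n$, and so $w(A_j)\le(2^j+Cn)r_n$. By (6),
$$\mu(A_j)\le Cn^d2^{jd}r_n^u.$$
Since $A_{3n}=H_n\cap B(t',r_n)$, the left side of (8) is at most $\sum_{j=0}^{3n}2^{-(j-1)d}\mu(A_j)$. This proves (8).

From this step we retain only the deterministic objects $N_n,c_n,z_n,b_n,R_n,H_n$.

**Step 2: one coupling for all scales.** Let $\theta=(\theta_n)$ consist of independent vectors, with $\theta_n$ uniform on $[0,n^{-2}]^d$. Define
$$b_\theta(t)=\sum_n\theta_n\,b_n(t)^{\mathsf T}\in\mathbb R^{d\times m}.$$
Each map $e_ib_n^{\mathsf T}$ is admissible: use the coupling of Step 1 in row $i$, and independent Gaussians in the other rows. Since $d\sum_nn^{-2}\le1$, the map $b_\theta$ is admissible too.

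Conditionally on $\theta$, draw $(\tau,\mathbf g)$ from the coupling that Lemma 6 associates with $b_\theta$. Then $\tau\sim\mu$ is independent of $\theta$, and $\mathbf g$ is a standard Gaussian $d\times m$ matrix.

Let $(\theta',\tau',\mathbf g')$ be an independent copy of this triple, and let $\mathbf g''$ be a further independent standard Gaussian matrix. Fix $\varepsilon>0$ with $s<(1-2\varepsilon^2)u$, and set
$$\mathbf h=\varepsilon\mathbf g+\varepsilon\mathbf g'+\sqrt{1-2\varepsilon^2}\,\mathbf g''.$$
This is a standard Gaussian matrix, so we may realise the process on $S$ as $\mathbf G(t)=\mathbf hv_t$.

Given $(\theta,\tau)$, the matrix $\mathbf h$ has mean $\varepsilon b_\theta(\tau)/2$ and covariance at most $I$. Therefore $\mathbf G(\tau)-\mathbf G(c_n(\tau))=\mathbf hz_n(\tau)$ has conditional variance at most $4r_n^2$ in each coordinate. Its conditional mean is
$$y_n=\frac\varepsilon2\Big(R_n(\tau)\theta_n+\sum_{k\ne n}\langle b_k(\tau),z_n(\tau)\rangle\theta_k\Big).$$
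Integrating first over $\theta_n$, we obtain for all $t\in S$ and $x\in\mathbb R^d$
$$\mathbb P(|y_n-x|\le4nr_n\mid\tau=t)\le Cn^{3d}\min\{1,r_n/|R_n(t)|\}^d. \tag{9}$$

**Step 3: collisions are rare.** Let $\mathcal G_n$ be the event, determined by $(\theta,\tau,\mathbf h)$, that:

1. $\tau$ is light at scale $n$, or belongs to $H_n$;
2. $|\mathbf G(\tau)-\mathbf G(c_n(\tau))-y_n|\le nr_n$;
3. $|\mathbf G(c)-\mathbf G(c')|\le nr_n$ for all $c,c'\in N_n$ with $\Delta(c,c')\le5r_n$.

By (7), Chebyshev's inequality and a union bound,
$$\mathbb P(\mathcal G_n^c)\le Cn^{-2}+4dn^{-2}+2d\,r_n^{-2u}e^{-n^2/50}\le C'n^{-2}. \tag{10}$$
Define $y_n'$ and $\mathcal G_n'$ in the same way from $(\theta',\tau',\mathbf h)$, and put
$$\mathcal K_n=\mathcal G_n\cap\mathcal G'_n\cap\{\Delta(\tau,\tau')\le r_n,\ |\mathbf G(\tau)-\mathbf G(\tau')|\le r_n\}.$$

Since $\tau$ and $\tau'$ are independent, the part of $\mathcal K_n$ on which one of them is light has probability at most $2r_n^u$.

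On the rest of $\mathcal K_n$, we have $\tau\in H_n\cap B(\tau',r_n)$ and $\Delta(c_n(\tau),c_n(\tau'))\le5r_n$. Conditions 2 and 3 then give $|y_n-y'_n|\le4nr_n$. The pair $(\tau,y_n)$ is independent of $(\tau',y_n')$. Conditioning on the latter and using (9) and (8), we get
$$\mathbb P(\mathcal K_n)\le Cn^{4d+1}r_n^u. \tag{11}$$

**Step 4: conditioning on the path.** Write
$$\mathbf g=\varepsilon\mathbf h+\sqrt{1-\varepsilon^2}\,\xi,\qquad \mathbf g'=\varepsilon\mathbf h+\sqrt{1-\varepsilon^2}\,\xi'.$$
The pair $(\xi,\xi')$ is independent of $\mathbf h$. Its members are jointly Gaussian and standard, with cross-covariance $\varrho I$, where $\varrho=-\varepsilon^2/(1-\varepsilon^2)$. Put $q=2/(1-|\varrho|)$. Then $q-1=(1-2\varepsilon^2)^{-1}$, so $s(q-1)<u$.

Given $(\mathbf g,\mathbf g',\mathbf h)$, the pairs $(\theta,\tau)$ and $(\theta',\tau')$ are independent. Their laws are given by one and the same kernel, evaluated at $\mathbf g$ and at $\mathbf g'$ respectively.

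Fix $\mathbf h$ and $A\subset S$, and apply (5) to $F(\xi)=\mathbb P(\tau\in A,\ \mathcal G_n\mid\mathbf h,\xi)$. With $p_A=\mathbb P(\tau\in A,\ \mathcal G_n\mid\mathbf h)$, this gives
$$p_A^{\,q}\le\mathbb P(\tau,\tau'\in A,\ \mathcal G_n\cap\mathcal G'_n\mid\mathbf h). \tag{12}$$

When $S$ is small, choose witnessing families $\mathcal A_n(\mathbf h)$. There are finitely many possibilities, so the choice can be made measurably. Otherwise let all the families be empty.

The members of $\mathcal A_n(\mathbf h)$ are disjoint. For each of them, the event on the right of (12) implies $\mathcal K_n$. Hölder's inequality and (11) therefore give
$$\Big(\mathbb E\sum_{A\in\mathcal A_n(\mathbf h)}p_A\Big)^q\le r_n^{-s(q-1)}\,\mathbb P(\mathcal K_n)\le Cn^{4d+1}r_n^{u-s(q-1)}.$$
When $S$ is small, $\tau$ belongs to a member of one of these families. Together with (10), this yields
$$\mathbb P(S\text{ is small})\le C\sum_{n\ge n_1}\Big(n^{-2}+\big(n^{4d+1}r_n^{u-s(q-1)}\big)^{1/q}\Big)\le\frac{C'}{n_1}.\qquad∎$$

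## 4. Proof of Theorem 2

We first turn weighted covers into ordinary covers.

**Lemma 8.** Let finitely many sets $A_i$ satisfy $\Delta(A_i)\le r$ and $w(A_i)\le R$. Suppose that $a_i\ge0$, $\sum a_i\le L$, and $\sum a_i1_{A_i}\ge1$ on a nonempty finite set $S$. Then $S$ is a union of at most $L$ sets $B$ with
$$\Delta(B)\le2r,\qquad w(B)\le R+r(2+\log L).$$

*Proof.* Take a maximal subset $N\subset S$ with mutual distances greater than $r$. Each $A_i$ contains at most one point of $N$, so $|N|\le L$. The sets $B=S\cap B(c,r)$, for $c\in N$, cover $S$. For each of them,
$$\exp\Big(\sup_{t\in B}\frac{G_t-G_c}r\Big)\le\sum_{i:\,A_i\cap B\ne\emptyset}a_i\exp\Big(\sup_{t\in A_i}\frac{G_t-G_c}r\Big).$$
Every $A_i$ in this sum lies within distance $2r$ of $c$. By concentration, the right side has expectation at most $Le^{R/r+2}$. Jensen's inequality finishes the proof. ∎

**Upper bound.** Suppose $\Delta(A)\le r$. Then $\operatorname{Gr}_A$ is covered by at most $\prod_{i=1}^d(1+\operatorname{osc}_A\mathbf G_i/r)$ sets of $\rho_\Delta$-diameter at most $r$. By independence, this product has mean $(1+2w(A)/r)^d$.

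If $\mathcal C^s(E)=0$, apply this to a sequence of covers with summable costs. It follows that $\operatorname{Gr}_E$ has zero $s$-dimensional Hausdorff measure a.s.

**Lower bound.** By Lemma 5 we may take $E=K$ compact. Suppose that the event $\{\dim_{\rho_\Delta}\operatorname{Gr}_K<s\}$ has outer probability greater than some $p>0$. We show that $\mathcal C^{u'}(K)=0$ whenever $s<u<u'$. This gives $D(K)\le s$, as required.

Fix a large $n_1$. On the event above, the compact set $\operatorname{Gr}_K$ has a finite cover by sets of diameters at most $r_{n(i)}$, with $n(i)\ge n_1$ and $\sum_ir_{n(i)}^s\le1$. Thus $K$ is $(s,n_1,n_2)$-small for some $n_2$. Outer probability is continuous along increasing sequences, so some deterministic $n_2$ works with outer probability greater than $p$.

By continuity, choose a finite $S\subset K$ and a map $\pi:K\to S$ such that
$$\sup_{t\in K}\Delta(t,\pi t)\le r_{n_2},\qquad\mathbb E\sup_{t\in K}|G_t-G_{\pi t}|\le r_{n_2}. \tag{13}$$
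The set $S$ is small with probability greater than $p$. For large $n_1$, Proposition 7 shows that no probability measure on $S$ satisfies (6). Hence the largest total mass of a nonnegative measure satisfying (6) is less than $1$.

Linear programming duality now gives weights $a_{n,A}\ge0$, indexed by the pairs appearing in (6), such that
$$\sum a_{n,A}1_A\ge1\ \text{ on }S,\qquad\sum a_{n,A}\,r_n^u(1+w(A)/r_n)^d<1.$$

Put $(n,A)$ in class $(n,j)$ if $2^j\le1+w(A)/r_n<2^{j+1}$. For large $n_1$, only $0\le j\le2n$ occurs, and $\sum_{n\ge n_1}(2n+1)n^{-3}<1$. So every point of $S$ receives weight at least $n^{-3}$ from some class $(n,j)$. Let $S_{n,j}$ be the set of points receiving that much weight from class $(n,j)$.

After multiplication by $n^3$, the weights in this class have total at most
$$L_{n,j}=n^3r_n^{-u}2^{-jd}.$$
By Lemma 8, $S_{n,j}$ is a union of at most $L_{n,j}$ sets with $\Delta\le4r_n$ and $w\le Cn2^jr_n$. By (13), their preimages under $\pi$ have $\Delta\le6r_n$ and $w\le C'n2^jr_n$. These preimages cover $K$, so
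$$\mathcal C^{u'}(K)\le C\sum_{n\ge n_1}\sum_{j=0}^{2n}L_{n,j}\,r_n^{u'}(n2^j)^d\le C'\sum_{n\ge n_1}n^{d+4}r_n^{u'-u}.$$
The constants do not depend on $n_1$, $n_2$ or $S$. Letting $n_1\to\infty$ completes the proof. ∎

## 5. Images and hitting

### Proof of Theorem 1

Take $\Delta(t,t')=\max\{\delta(t,t'),|f(t)-f(t')|\}$. Write $D_k$ for $D$ defined with $k$ in place of $d$. By (3) and (4),
$$\min\{k,D_k(E)\}=\min\{k,\dim_{W_X}E\}. \tag{14}$$
The map $(t,x)\mapsto f(t)+x$ is Lipschitz for $\rho_\Delta$. Theorem 2 and (14), with $k=d$, give the upper bound.

For the lower bound we use the Kaufman–Mattila projection argument. Let $0<s\le d$ with $s<\dim_{W_X}E$. By (14) and Lemma 5, some compact $K\subset E$ has $D_{d+2}(K)>s$.

Take three independent objects: a process $Y$ made of $d+2$ independent copies of $G$, a copy $Z$ of $\mathbf G$, and the matrix $O$ formed by the first $d$ rows of a Haar orthogonal matrix of size $d+2$. We may realise
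$$X=f+(OY+Z)/\sqrt2.$$
Put $\rho_Y(t,t')=\max\{\Delta(t,t'),|Y(t)-Y(t')|\}$. By Theorem 2, $(K,\rho_Y)$ has dimension greater than $s$ for almost every $Y$. Fix such a $Y$. Apply Frostman's lemma on the metric quotient and lift the measure to $K$. This gives a probability $\nu$ with $\iint\rho_Y^{-s}\,d\nu\,d\nu<\infty$.

We claim that
$$\mathbb P\big(|X(t)-X(t')|\le r\mid Y\big)\le C\big(r/\rho_Y(t,t')\big)^d. \tag{15}$$
Write the increment as $a+U_1+U_2$, where $a=f(t)-f(t')$. Here $U_1$ is uniform on a centred Euclidean ball of radius comparable to $|Y(t)-Y(t')|$, because the first $d$ coordinates of a uniform point of $S^{d+1}$ are uniform on the unit ball. The independent vector $U_2$ has law $N(0,\delta(t,t')^2I/2)$.

The maxima of the two densities give the bounds $C(r/|Y(t)-Y(t')|)^d$ and $C(r/\delta(t,t'))^d$. Moreover, each $U_i$ is either zero or has density at most $C|x|^{-d}$ at $x$. If $r\le|a|/3$, the event in (15) forces $|U_i|\ge|a|/3$ for some $i$. Conditioning on the other summand gives the bound $C(r/|a|)^d$, which is trivial when $r>|a|/3$. This proves (15).

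If $s<d$, then (15) gives $\mathbb E[\,|X(t)-X(t')|^{-s}\mid Y]\le C\rho_Y(t,t')^{-s}$. The image of $\nu$ therefore has finite $s$-energy, and $\dim X(K)\ge s$ a.s.

If $s=d$, then (15) and Fatou's lemma give, almost surely, a finite $L$ and a sequence $r\to0$ along which
$$(\nu\otimes\nu)\{|X(t)-X(t')|\le r\}\le Lr^d.$$
By Cauchy–Schwarz, $X(K)$ meets at least $r^{-d}/L$ grid cubes of side $r$. Its closed $r$-neighbourhood thus has volume at least $1/L$. Since $X(K)$ is compact, it has positive volume.

Both conclusions about $X(K)$ are Borel conditions on the path, so we may integrate over $Y$. ∎

### Proof of Theorem 3

If $m:T\to(0,\infty)$ is continuous, then $mX$ is a process of the same type as $X$, with the same zeros. Moreover,
$$W_{mX}(A)\le\|m\|_\infty W_X(A)+\mathbb E\|X\|_\infty\operatorname{osc}_Am. \tag{16}$$

(a) We use a regression argument, as in [DMX]. Replacing $X$ by $X/\sigma$, assume $\sigma=1$. By covering $T$ with finitely many small compact sets, we may also assume that $c(t)=\mathbb E[G_tG_{t_0}]\in[1/2,1]$ for some $t_0$ and all $t$.

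Let $X'=X/c$. By (3), $\operatorname{osc}_A(1/c)\le4\delta(A)\le CW_X(A)$. Since $1/c$ is the standard deviation of $G/c$, (3) also gives $\operatorname{osc}_Ac\le\operatorname{osc}_A(1/c)\le CW_{X'}(A)$. Applying (16) in both directions, we get $W_{X'}\asymp W_X$.

The process $X''=X'-\mathbf G(t_0)$ is independent of the standard Gaussian vector $\mathbf G(t_0)$. Also, $0\in X(E)$ exactly when $-\mathbf G(t_0)\in X''(E)$. This is an analytic condition, so Fubini's theorem applies. The hitting probability is therefore positive exactly when $X''(E)$ has positive volume with positive probability. Since $X''(E)$ is a translate of $X'(E)$, Theorem 1 gives both assertions.

(b) Since $\operatorname{osc}_A\sigma\le\delta(A)$, (16) gives $W_{X/\sigma}\le CW_X$. Let $\hat\delta$ be the canonical metric of $G/\sigma$. Then $\operatorname{Var}(G_t\mid G_{t'})\le\sigma(t)^2\hat\delta(t,t')^2$. For sets $A$ of small diameter in $T$, (LND) therefore gives
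$$\operatorname{osc}_A\sigma\le\delta(A)\le C\hat\delta(A)\le C'W_{X/\sigma}(A).$$
By (16), $W_X\le CW_{X/\sigma}$ on such sets. So the two dimensions agree.

(c) Apply (b) to the process $(t,x)\mapsto\mathbf G(t)-x$ on $T\times[-M,M]^d$. Then use (3) and let $M\to\infty$. ∎

## 6. Processes satisfying (Γ)

Assume (Γ). The triangle inequality for $\delta$ gives
$$\gamma(yx)\ge c\,y^{1/Q}\gamma(x)\qquad(0<x,y\le1) \tag{17}$$
with $Q=1$. If $\gamma$ is slowly varying, Potter's bounds give (17) for every finite $Q\ge1$. The function $J$ inherits (17). Splitting its defining integral dyadically gives
$$J(x)\asymp\sum_{i\ge0}\frac{\gamma(2^{-i}x)}{\sqrt{i+1}}. \tag{18}$$
We use Talagrand's majorizing measure theorem [Ta] in the form
$$w(A)\asymp\inf\ \sup_{t\in A}\ \sum_{j\ge0}2^{j/2}\delta(t,T_j), \tag{19}$$
where the infimum is over sets $T_j\subset A$ with $|T_0|=1$ and $|T_j|\le2^{2^j}$.

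**Lemma 9.** Let $x_1>x_2>\cdots$ be negative integer powers of $2$. Put
$$E=\Big\{\sum_ka_kx_k:a_k\in\{0,1\}\Big\},\qquad\gamma_k=\gamma(x_k),\qquad\omega_k=\sum_{i\ge0}\frac{\gamma_{k+i}}{\sqrt{i+1}}.$$
Each of the $2^{k-1}$ sets obtained by fixing $a_1,\dots,a_{k-1}$ has $\delta\le C\gamma_k$ and $w\le C\omega_k$. Moreover, $\omega_k\to0$ and
$$\dim_\delta E=\liminf_k\frac{k}{\log_2(1/\gamma_k)},\qquad\dim_wE=\liminf_k\frac{k}{\log_2(1/\omega_k)}.$$

*Proof.* Cauchy condensation gives $\omega_k\asymp\sum_j2^{j/2}\gamma_{k+2^j-1}$. Within one of the stated sets, let $T_j$ consist of the points whose digits vanish from position $k+2^j-1$ onwards. Every point of the set lies within Euclidean distance $2x_{k+2^j-1}$ of $T_j$. By (17) and (19), this gives the bounds on $\delta$ and $w$, and hence the upper bounds on both dimensions.

Let $\mu$ be the measure on $E$ given by independent fair digits. An open interval of radius $x_m$ has mass at most $3\cdot2^{-m}$.

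Suppose that $A$ is closed and $\mu(A)\ge2^{4-k}$. For any $T_j$ as in (19), the points at distance less than $x_{k+2^j-1}$ from $T_j$ have mass at most $6\cdot2^{-k}\le\mu(A)/2$. Averaging the sum in (19) over $A$ gives $w(A)\ge c\omega_k$. The case $j=0$ gives $\delta(A)\ge c\gamma_k$. In particular, the $\omega_k$ are finite, and they tend to zero by dominated convergence.

If $s$ is less than the second liminf, then $\omega_k^s\ge c2^{-k}$ for all $k$. Taking the least $k$ with $\mu(A)\ge2^{4-k}$ shows that $\mu(A)\le Cw(A)^s$ for all closed $A$. Thus $\dim_wE\ge s$. The argument for $\delta$ is identical. ∎

Take $x_k=2^{-k}$ in Lemma 9. By (18), $J(x)\to0$ as $x\to0$, and every interval of length $x$ has $w\le CJ(x)$. Hence, for $0<\lambda'<\lambda$,
$$c\,\delta(A)\le w(A)\le C_{\lambda'}\,\delta(A)^{\lambda'}. \tag{20}$$
With the convention $0\cdot\infty=0$, it follows that every $E$ satisfies
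$$\lambda\dim_wE\le\dim_\delta E\le\dim_wE. \tag{21}$$

**Lemma 10.** If (17) holds and $0<\kappa<Q$, there is a compact set $E_\kappa$ with $\dim_wE_\kappa=\kappa$ and $\dim_\delta E_\kappa=\lambda\kappa$.

*Proof.* By (17), there is a sequence of negative powers of $2$ tending to zero along which $\log J/\log\gamma\to\lambda$. We choose a sparse subsequence $y_1>y_2>\cdots$ inductively. Put $k_1=1$ and
$$k_m=\lceil\kappa\log_2(1/J(y_m))\rceil\quad(m\ge2),\qquad x_k=2^{k_m-k}y_m\quad(k_m\le k<k_{m+1}).$$
Since $J(y)^\kappa\ge cy^{\kappa/Q}$, we have $y/J(y)^\kappa\to0$. So $(x_k)$ is strictly decreasing if each $y_{m+1}$ is small enough.

Given $y_m$, inequality (17) and $\kappa<Q$ provide $K_m>k_m$ such that
$$\gamma(2^{k_m-k}y_m)\ge2^{-k/\kappa}\qquad(k\ge K_m).$$
Choose $y_{m+1}$ so small that $k_{m+1}>K_m$. Require also that, for each of the finitely many $k\in[k_m,K_m)$, the terms with $k+i<k_{m+1}$ make up at least half of the series (18) at $x=x_k$.

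For $m\ge2$ and $k_m\le k<K_m$, we then have
$$\omega_k\ge cJ(x_k)\ge c'2^{-(k-k_m)/Q}J(y_m)\ge c'2^{-k/\kappa}.$$
For $K_m\le k<k_{m+1}$, we have $\omega_k\ge\gamma_k\ge2^{-k/\kappa}$. In the other direction, $\omega_{k_m}\le CJ(y_m)\le C'2^{-k_m/\kappa}$.

The set $E_\kappa$ given by Lemma 9 therefore has $\dim_wE_\kappa=\kappa$. Evaluating the first liminf in that lemma along $(k_m)$ gives $\dim_\delta E_\kappa\le\lambda\kappa$. Equality follows from (21). ∎

### Proof of Theorem 4

Take $\Delta=\delta$. By (3), (4) and (14), we have $\dim_\delta\le D\le\dim_w$ and $\min\{d,D\}=\min\{d,\dim_w\}$.

(a) If $\lambda=1$, then (21) gives $\dim_\delta=D=\dim_w$, so Theorems 1 and 2 give (1). If $\lambda<1$, take $E_{1/2}$ from Lemma 10. Its image and its graph have dimension $1/2$, whereas $\dim_\delta E_{1/2}=\lambda/2$.

(b) Necessity is (21). For sufficiency, let $x_k$ be the largest negative power of $2$ with $\gamma(x_k)\le2^{-(k+k_0)/\alpha}$. Since $\gamma(2x)/\gamma(x)\to1$, this sequence is strictly decreasing when $k_0$ is large, and $\gamma_k\asymp\omega_k\asymp2^{-k/\alpha}$. Lemma 9 gives a compact set $E'_\alpha$ with $\dim_\delta E'_\alpha=\dim_wE'_\alpha=\alpha$. The set $E=E'_\alpha\cup E_\kappa$ has the required dimensions.

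(c) The claim for images follows from (b) and Theorem 1. For graphs, we show that
$$D(E_\kappa)=\min\{\kappa,\ \lambda\kappa+(1-\lambda)d\}.$$
For $\kappa\le d$ this follows from the relations at the start of the proof. For $\kappa>d$ and $s\ge d$, (20) gives
$$c\,w(A)^{d+(s-d)/\lambda'}\le w(A)^d\delta(A)^{s-d}\le C\,\delta(A)^{s-(1-\lambda')d}.$$
Letting $\lambda'\uparrow\lambda$ yields $d+\lambda(\kappa-d)\le D(E_\kappa)\le\lambda\kappa+(1-\lambda)d$, and these two bounds are equal.

As $\kappa$ runs from $\alpha$ to $\alpha/\lambda$, the number $D(E'_\alpha\cup E_\kappa)=\max\{\alpha,D(E_\kappa)\}$ therefore runs through the second interval in (2).

Finally, let $\lambda d<\alpha<d$ and let $F$ be a single point. By Theorem 3(c) and countable stability, $F$ is hit with positive probability from $E_{\alpha/\lambda}\setminus\{0\}$, and with probability zero from $E'_\alpha\setminus\{0\}$. In both cases the product with $F$ has $\rho_\delta$-dimension $\alpha$. ∎

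### The codimension conjecture

**Corollary 11.** Assume (Γ) and (LND). Let $E\subset(0,1]$ be a Borel set whose Hausdorff and upper Minkowski dimensions in the metric $\delta$ both equal $\alpha\le d$. Then $\dim\mathbf G(E)=\alpha$ a.s. A Borel set $F$ is hit from $E$ with positive probability if $\dim F>d-\alpha$, and with probability zero if $\dim F<d-\alpha$.

*Proof.* The $\delta$-covering numbers of $E$ grow at most polynomially. Dudley's entropy bound therefore gives $w(A)\le C_\eta\delta(A)^{1-\eta}$ for all $A\subset E$ and $0<\eta<1$. Thus $\dim_wE=\alpha$ and
$$\dim_V(E\times F)=\dim_{\rho_\delta}(E\times F)=\alpha+\dim F,$$
where the last equality is the product formula [HV, Lemma 4.12]. Apply Theorem 1, and apply Theorem 3(c) on the intervals $[1/n,1]$. ∎

This is Conjecture 4.1 of [HV], under the nondegeneracy assumptions used for their hitting estimates. Some such assumptions are needed. If $0\in E$, the origin is always hit. For the role of (LND), take $G_t=t\xi$ with $\xi$ standard normal, $d=2$ and $E=[1/2,1]$. A cone over a null subset of the circle of positive dimension has dimension greater than $1$, yet it is almost surely missed.
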